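\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{The Edge-Isoperimetric Problem for Powers of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(m,n,r)$ be the largest number of pairs at Hamming distance at most $r$ among $m$ points of $\{0,1\}^n$. The problem of determining this number goes back to Kahn, Kalai and Linial. For fixed $r\ge2$, the known general estimates leave a gap of a constant factor.

We determine $D(m,n,r)$ up to a factor $1+o(1)$ for every fixed $r$ and all sizes $m$ outside the windows $m=\Theta(n^j)$, $j\in\mathbb N$. For $r=2$ the answer is given by Hamming balls below $m=2^{h_2n}$ and by subcubes above it, where $h_2\approx0.395$. For $r=2$ we also reduce the windows to a recent theorem of Zeng, so that all sizes are covered.

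In addition, we prove two exact results. For each $r\ge2$ there is $h_r<1$ such that, for every $\varepsilon>0$ and all large $n$,
\[D(2^d,n,r)=2^{d-1}\sum_{i=1}^r\binom di\qquad\text{whenever } (h_r+\varepsilon)n\le d\le n.\]
The constant $h_2$ is best possible. For even $r$, Hamming balls of any fixed radius are exactly optimal when $n$ is large.
\end{abstract}

\section{Introduction}

The edge-isoperimetric problem asks how many edges a vertex set of given size can span in a graph. It was solved long ago for the hypercube. It becomes much harder once vertices at distance two are also joined, because the optimal sets are then no longer nested \cite{RR}.

For real $a$ and $b$, let $(a,b]$ be the set of integers $i$ with $a<i\le b$, and let $[b]=(0,b]$. The \emph{$r$-th power of the hypercube}, $Q_n^r$, has vertex set $2^{[n]}$, and distinct sets $x,y$ are adjacent if $|x\sd y|\le r$. We call $|x\sd y|$ the \emph{length} of the edge. For $\A\subseteq2^{[n]}$, let $e(\A)$ be the number of edges inside $\A$. Throughout, $r\ge2$ is fixed, $t=\lfloor r/2\rfloor$, logarithms have base $2$, and implied constants may depend on $r$.

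\begin{problem}[Kahn--Kalai--Linial, \cite{KKL}]\label{prob}
Determine or estimate
\[D(m,n,r)=\max\{e(\A):\A\subseteq 2^{[n]},\ |\A|=m\}.\]
\end{problem}

The natural candidates are the subcubes $2^{[d]}$ and the balls $\B_k=\{x:|x|\le k\}$. Since $\B_t$ is a clique, $D(m,n,r)=\binom m2$ for $m\le\binom nt$. The case $r=1$ was settled by Harper, Lindsey, Bernstein and Hart, and we shall use the following consequence.

\begin{theo}[see \cite{Harper,Hart}]\label{Harper}
For all $m$ and $n$, we have $D(m,n,1)\le\frac12m\log m$.
\end{theo}

Kahn, Kalai and Linial \cite{KKL} proved that a subcube is optimal for $m=2^{n-1}$. They also noted that the trivial bound from the degree is asymptotically attained when $m=2^{n-o(n)}$. Yu \cite{Yu} proved that a subcube is optimal for $m=2^{n-2}$ and $r\le n/2-1$. For general $m$, the order of magnitude was studied by Rashtchian and Raynaud.

\begin{theo}[Rashtchian--Raynaud, \cite{RR}]
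Let $2^t\le m<2^n$ and $\ell=\min\{\lceil\frac{2\log m}{\log n-\log\log m}\rceil,\lfloor\log m\rfloor\}$. Then
\[D(m,n,2t)\le\Big(\frac{8e}t\Big)^{2t}(n\ell)^tm,\qquad
D(m,n,2t+1)\le\Big(\frac{16e}{2t+1}\Big)^{2t+1}(n\ell)^tm\log m.\]
\end{theo}

These bounds lose a factor exponential in $r$. Kirshner and Samorodnitsky \cite{KS} obtained a bound that loses a factor $O(r)$ when $r$ is even and $m$ is the size of a ball. For $r=2$, a sharper estimate in \cite{RR} still loses a factor $2$.

Restricting the case $r=2$ to one layer gives the Kleitman--West problem: determine the maximum $M_k(n,m)$ of $e(\A)$ over all $\A\subseteq\binom{[n]}k$ of size $m$. Zeng \cite{Zeng} recently determined $M_k(n,m)$ asymptotically for every fixed $k$ and all $m$.

In the present paper we find the leading constant in Problem \ref{prob}. Let $H(p)=-p\log p-(1-p)\log(1-p)$, and let $H^{-1}$ take its values in $[0,1/2]$. For $p_1,\dots,p_r\in[0,1]$, let $\mu$ be the product measure on $2^{[r]}$ with these marginals, and put
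\[\varphi_r(p_1,\dots,p_r)=\sum_{y\subseteq[r]}\min\{\mu(y),\mu([r]\setminus y)\}.\]
For a probability measure $\nu$ on $[0,1/2]$, put $H(\nu)=\int H\,d\nu$ and $\varphi_r(\nu)=\int\varphi_r\,d\nu^{\otimes r}$. Finally, define
\[\Phi_r(h)=\max\{\varphi_r(\nu):H(\nu)=h\}\qquad(0\le h\le1).\]
The maximum exists by weak compactness. Our first theorem deals with families of exponential size.

\begin{theo}\label{main1}
As $n\to\infty$, uniformly in $1\le m\le2^n$,
\[D(m,n,r)=\frac m2\binom nr\Big(\Phi_r\Big(\frac{\log m}n\Big)+o(1)\Big).\]
Moreover, $\Phi_2(h)=\max\{h^2,2H^{-1}(h)\}$.
\end{theo}

For smaller families the answer is explicit for every $r$. Let $k(n,m)$ be the largest integer $k\le n/2$ with $\binom nk\le m$. Call a sequence $m=m(n)$ \emph{generic} if, for each fixed integer $j\ge1$, the ratio $m/n^j$ tends to $0$ or to $\infty$. In particular, every superpolynomial sequence is generic.

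\begin{theo}\label{main2}
Suppose that $m=2^{o(n)}$ and $m/n^t\to\infty$, and let $k=k(n,m)$.

{\rm(i)} If $r=2t$ and $m$ is generic, then
\[D(m,n,r)=(1+o(1))\frac m2\binom nt\binom kt.\]

{\rm(ii)} If $r=2t+1$, then
\[D(m,n,r)=(1+o(1))\frac m2\binom nt\max_{t\le j\le k}\binom jt\log\frac m{\binom nj}.\]
\end{theo}

Together with \cite{Zeng}, the next statement gives the asymptotics for $r=2$ at all sizes.

\begin{coro}\label{square}
Let $m\ge n$ and $k=k(n,m)$. If $m$ is generic, then
\[D(m,n,2)=(1+o(1))\,m\max\Big\{\frac{kn}2,\frac{(\log m)^2}4\Big\}.\]
If $m=\Theta(n^j)$ for a fixed integer $j\ge1$, then $D(m,n,2)=(1+o(1))M_{j+1}(n,m)$.
\end{coro}

We now turn to exact results. A subcube of dimension $hn$ corresponds to the measure $\nu_h=(1-h)\delta_0+h\delta_{1/2}$, for which $H(\nu_h)=h$ and $\varphi_r(\nu_h)=h^r$. Let $h_r$ be the least number in $[0,1]$ such that $\nu_h$ is the unique maximizer in the definition of $\Phi_r(h)$ for all $h>h_r$. We shall see that the equation $h^r=2H^{-1}(h)$ has a unique root $g_r\in(0,1)$, and that
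\[h_r\le g_r<1,\qquad h_2=g_2\approx0.395.\]

\begin{theo}\label{main3}
Let $\varepsilon>0$ and $n\ge n_0(r,\varepsilon)$. If $\A\subseteq2^{[n]}$ and $d=\log|\A|\ge(h_r+\varepsilon)n$, then
\[e(\A)\le\frac{|\A|}2\sum_{i=1}^r\binom di.\]
In particular, every subcube of dimension at least $(h_r+\varepsilon)n$ is optimal.
\end{theo}

\begin{theo}\label{main4}
Let $r$ be even and $k$ be fixed. For $n\ge n_0(r,k)$, we have $D(|\B_k|,n,r)=e(\B_k)$.
\end{theo}

{\bf Remark.} For fixed $r$, Theorem \ref{main3} extends the exact results of \cite{KKL,Yu} from codimension at most two to codimension linear in $n$. By Theorem \ref{main1}, the constant $h_2$ cannot be lowered.

Our approach shares its first step with the proof by Wu and Zhang \cite{WZ} of the Erd\H{o}s--Ko--Rado Theorem in $\ell_2$-norm. They show that left-compression does not decrease the number of adjacent pairs. We use compression in the same way, with a constraint on the size in place of the intersection condition. Compression in $Q_n^r$, and the distinction between small and large coordinates, already appear in \cite{RR}; see also \cite{AC}. We also use some standard devices: relative entropy, level sets, supermodularity, and weights as in the Schur test.

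Sections 2 and 3 contain the tools. The asymptotic results are proved in Sections 4 and 5, and the exact results in Section 6. Section 7 lists what remains open.

\section{The left-compression operation}

Call $\A\subseteq2^{[n]}$ \emph{compressed} if it is closed under deleting an element from a member, and under replacing an element of a member by a smaller one that is not in it. Equivalently, if $x\in\A$ and there is an injection $f:y\to x$ with $f(i)\ge i$ for all $i$, then $y\in\A$. The following lemma is stated in \cite{RR}. Its analogue for one layer and $r=2$ is the pivotal lemma of \cite{WZ}.

\begin{lemma}\label{compress}
The maximum $D(m,n,r)$ is attained by a compressed family.
\end{lemma}
\begin{proof}
Let $\sigma$ be the isometry $x\mapsto x\sd\{i\}$, or the transposition of two coordinates $i<j$. In a two-element orbit of $\sigma$, call a set \emph{low} if it avoids $i$ in the first case, or contains $i$ in the second. Whenever such an orbit has exactly one member in $\A$, replace that member by the low set.

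The number of edges inside an orbit does not change. The number between two orbits can change only if both have two elements and meet $\A$ once. It does not decrease then, since $|x\sd y|\le|x\sd\sigma(y)|$ for low sets $x,y$. Each nontrivial operation decreases $\sum_{x\in\A}\sum_{i\in x}i$, so we eventually reach a compressed family.
\end{proof}

The next lemma lets us use constructions of size $o(m)$ in lower bounds.

\begin{lemma}\label{super}
Let $G$ be a vertex-transitive graph, and let $D_G(m)$ be the largest number of edges spanned by $m$ vertices. If $m_1+m_2\le|V(G)|$, then $D_G(m_1+m_2)\ge D_G(m_1)+D_G(m_2)$. In particular, $D(m,n,r)\ge\lfloor m/|\F|\rfloor e(\F)$ for every nonempty $\F\subseteq2^{[n]}$.
\end{lemma}
\begin{proof}
Among the pairs of vertex sets with $|X|+|Y|=m_1+m_2$ and $e(X)+e(Y)\ge D_G(m_1)+D_G(m_2)$, choose one with $|X|$ largest. If $Y\ne\emptyset$, then $X\ne V(G)$, and after applying an automorphism to $Y$ we have $Y\not\subseteq X$. Since $e(X\cup Y)+e(X\cap Y)\ge e(X)+e(Y)$, this contradicts the choice of $X$. Hence $Y=\emptyset$.
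\end{proof}

For real $z$, put
\[v(z)=\sum_{i=1}^r\binom zi,\qquad u(z)=v(z)-v(z-1)=\sum_{i=0}^{r-1}\binom{z-1}i.\]
Both functions are increasing and convex for $z\ge r$, and $Q_n^r$ is $v(n)$-regular. For a compressed family $\A$, let
\[\A_0=\{x\in\A:n\notin x\},\qquad\A_1=\{x\setminus\{n\}:n\in x\in\A\}.\]
Then $\A_0$ contains every subset of $[n-1]$ within distance one of a member of $\A_1$. A set containing $n$ has $u(n)$ neighbours that avoid $n$, so
\begin{equation}\label{split}
e(\A)\le e(\A_0)+e(\A_1)+u(n)|\A_1|.
\end{equation}

The exact results need two more known inequalities.

\begin{theo}[Talagrand, \cite{Tal}]\label{Tal}
There is an absolute constant $\kappa>0$ with the following property. Let $\F\subseteq2^{[n]}$ have density $\alpha\in(0,1)$, and for $x\in\F$ let $s(x)$ be the number of sets outside $\F$ at distance one from $x$. Then
\[2^{-n}\sum_{x\in\F}\sqrt{s(x)}\ge\kappa\,\alpha(1-\alpha)\sqrt{\log\frac1{\alpha(1-\alpha)}}.\]
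\end{theo}

\begin{theo}[Bey, \cite{Bey}]\label{Bey}
Let $1\le\ell<k<n$ and $\F\subseteq\binom{[n]}k$, and let $d(E)$ be the number of members of $\F$ containing $E$. Then
\[\sum_{E\in\binom{[n]}\ell}d(E)^2\le\frac{\binom k\ell\binom{k-1}\ell}{\binom{n-1}\ell}|\F|^2+\binom{k-1}{\ell-1}\binom{n-\ell-1}{k-\ell}|\F|.\]
\end{theo}

\section{Traces on intervals}

In this section $\A\subseteq2^{[n]}$ is a compressed family of size $m\ge1$, and $n\to\infty$.

\subsection{Large families}

Let $K=\lfloor\sqrt n\rfloor$ and $b=\lfloor n/K\rfloor$. The \emph{blocks} are the intervals $I_j=((j-1)b,jb]$ for $j\in[K]$. They cover all but fewer than $K$ coordinates. Put $\rho_j(x)=|x\cap I_j|/b$. All error terms in this subsection are uniform in $\A$.

\begin{lemma}\label{entropy}
Every $x\in\A$ satisfies $\frac1K\sum_jH(\rho_j(x))\le\frac{\log m}n+o(1)$.
\end{lemma}
\begin{proof}
For each $j\ge2$, choose $|x\cap I_j|$ elements of $I_{j-1}$. The union of the chosen sets belongs to $\A$. Hence
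\[\log m\ge\sum_{j\ge2}\log\binom b{|x\cap I_j|}\ge b\sum_{j\ge1}H(\rho_j(x))-b-K\log(b+1).\qedhere\]
\end{proof}

For a nonempty $\cC\subseteq\A$, let $\rho_j(\cC)$ be the average of $\rho_j(x)$ over $x\in\cC$. Let $\nu_{\cC}$ be the empirical distribution of the $K$ numbers $\min\{\rho_j(\cC),1-\rho_j(\cC)\}$.

\begin{lemma}\label{cells}
There are disjoint subfamilies $\cC$ of $\A$, called cells, which cover all but $o(m)$ members and satisfy the following.

{\rm(i)} $\rho_j(x)=\rho_j(\cC)+o(1)$ for all $x\in\cC$ and $j\in[K]$.

{\rm(ii)} $H(\nu_{\cC})=\frac{\log m}n+o(1)$.

{\rm(iii)} $2e(\A)\le\binom nr\big(\sum_{\cC}|\cC|\varphi_r(\nu_{\cC})+o(m)\big)$.
\end{lemma}
\begin{proof}
Let $w=\lfloor n^{1/4}\rfloor$ and choose $s\in[w]$ at random. Partition $\A$ according to the vector $(\lfloor(|x\cap I_j|+s)/w\rfloor)_{j\in[K]}$. The ends of an edge are separated with probability at most $r/w$, so for some $s$ only $o(mn^r)$ edges join different parts. There are at most $(b+1)^K=2^{o(n)}$ parts. The cells are the parts of size at least $m/(n(b+1)^K)$. The other parts contain at most $m/n$ sets in total, and (i) holds because $w=o(b)$.

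Fix a cell $\cC$ and let $X$ be a uniformly random member of it. Let $\mu$ be the product measure with marginals $p_i=\rho_j(\cC)$ for $i\in I_j$, and $p_i=1/2$ outside the blocks. The relative entropy of $X$ with respect to $\mu$ is
\[\mathrm{KL}(X\|\mu)=b\sum_jH(\rho_j(\cC))+(n-bK)-\log|\cC|.\]
It is nonnegative. It is also at most $o(n)$, by (i), Lemma \ref{entropy} and $\log|\cC|=\log m-o(n)$. This gives (ii).

Since $\mu$ is a product measure, disjoint sets $S_1,S_2,\dots$ satisfy
\[\sum_l\mathrm{KL}(X\cap S_l\|\mu_{S_l})\le\mathrm{KL}(X\|\mu),\]
where $\mu_S$ is the marginal of $\mu$ on $2^S$. Apply this to $\lfloor n/r\rfloor$ random disjoint $r$-sets. By Pinsker's inequality, the total variation distance between the law of $X\cap S$ and $\mu_S$ is $o(1)$ on average over $S\in\binom{[n]}r$.

The map $x\mapsto x\sd S$ is injective and complements the trace on $S$. Therefore
\[\Pr(X\sd S\in\cC)\le\sum_{y\subseteq S}\min\{\Pr(X\cap S=y),\Pr(X\cap S=S\setminus y)\}.\]
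The function $\varphi_r$ is unchanged when any $p_i$ is replaced by $1-p_i$. So the average of the right-hand side over $S$ is $\varphi_r(\nu_{\cC})+o(1)$. This bounds the edges of length $r$ inside $\cC$. There are only $O(mn^{r-1})$ shorter edges in $\A$, and (iii) follows.
\end{proof}

\subsection{Small families}

Now suppose that $\binom nt\le m=2^{o(n)}$. Then $k=k(n,m)$ satisfies $t\le k=o(n)$, and
\begin{equation}\label{msize}
m<\binom n{k+1}\le(en/k)^{k+1}.
\end{equation}
Put $\beta=k^{3/4}n^{1/4}$, and for real $b\ge0$ put $\tau(b)=\max_{x\in\A}|x\cap(b,n]|$. Since $\A$ is compressed,
\begin{equation}\label{tail}
\tau(b)\ge j\quad\text{implies}\quad\binom{\lfloor b\rfloor}j\le m.
\end{equation}
Let $\lambda_i=\sqrt{k/n}\,(n/i)^{2/3}$, and for $S\subseteq[n]$ define
\[\omega_x(S)=\prod_{i\in S\setminus x}\lambda_i\prod_{i\in S\cap x}\lambda_i^{-1}.\]

\begin{lemma}\label{weights}
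{\rm(i)} $\tau(0)\le\log m=O(k\log(n/k))$, and $\tau(\beta)<9k$ for large $n$.

{\rm(ii)} For $x\in\A$, $0\le j\le\ell\le r$ and $1\le b\le n$,
\[\sum_{|S|=\ell,\ |S\cap[b]|\ge j}\omega_x(S)=O\big((kn)^{\ell/2}(b/n)^{j/3}\big).\]

{\rm(iii)} The number of edges $\{x,y\}$ in $\A$ of length $\ell$ with $|(x\sd y)\cap[b]|\ge j$ is $O(m(kn)^{\ell/2}(b/n)^{j/3})$.
\end{lemma}
\begin{proof}
All subsets of a member are members, so $\tau(0)\le\log m$. As $n/k\to\infty$, for large $n$ we have
\[\binom{\lfloor\beta\rfloor}{9k}\ge\big((n/k)^{1/4}/10\big)^{9k}>(en/k)^{2k}.\]
Now (i) follows from \eqref{msize} and \eqref{tail}.

Part (i) gives $\tau(b)=O(k(n/b)^{1/3})$ for all $0<b\le n$: use its second bound when $b\ge\beta$, and its first bound otherwise. Thus the sum of $\lambda_i^{-1}$ over $i\in x\cap(b/2,b]$ is $O(\sqrt{kn}\,(b/n)^{1/3})$. Also $\sum_{i\le b}\lambda_i\le3\sqrt{kn}\,(b/n)^{1/3}$. Summing over dyadic intervals, we obtain
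\[\sum_{i\le b}\omega_x(\{i\})=O\big(\sqrt{kn}\,(b/n)^{1/3}\big).\]
Multiplying $j$ copies of this estimate and $\ell-j$ copies of its case $b=n$ gives (ii).

If $S\subseteq x\sd y$, then $\omega_x(S)\omega_y(S)=1$, so one of the two factors is at least $1$. Take $S=x\sd y$ and charge the edge to the corresponding end. Then (iii) follows from (ii).
\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{Elementary inequalities}

In each pair of complementary subsets of $[r]$, exactly one contains a given element $i$. Hence, for $p_1,\dots,p_r\le1/2$,
\begin{equation}\label{phimin}
\varphi_r(p_1,\dots,p_r)\le2\min_ip_i.
\end{equation}
Equality holds for $r=2$: if $p_1\le p_2$, then $\varphi_2=2p_1p_2+2p_1(1-p_2)=2p_1$.

\begin{lemma}\label{cont}
The function $\Phi_r$ is nondecreasing and continuous.
\end{lemma}
\begin{proof}
In each variable, $\varphi_r$ is concave and symmetric about $1/2$, so it is largest at $1/2$. Thus mixing $\nu$ with $\delta_{1/2}$ does not decrease $\varphi_r(\nu)$, and $\Phi_r$ is nondecreasing. Mixing $\nu$ with $\delta_0$ gives $\Phi_r(\lambda h)\ge\lambda^r\Phi_r(h)$ for $0\le\lambda\le1$. These two facts give continuity at every $h>0$. Finally, $\Phi_r(h)\le h$ by \eqref{phimin} and $2p\le H(p)$.
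\end{proof}

\begin{lemma}\label{psi}
The equation $h^r=2H^{-1}(h)$ has a unique root $g_r\in(0,1)$. We have
\[\Phi_r(h)\le\psi(h):=\max\{h^r,2H^{-1}(h)\}\qquad\text{and}\qquad h_r\le g_r.\]
Both inequalities are equalities when $r=2$.
\end{lemma}
\begin{proof}
For $0<p<1/2$ and $q=1-p$, the quantity
\[\frac{H(p)}{pH'(p)}=1+\frac{\log(1/q)}{p\log(q/p)}\]
increases from $1$ to $\infty$. Hence $2p/H(p)^r$ first decreases and then increases. It tends to $\infty$ as $p\to0$ and equals $1$ at $p=1/2$. So $g_r$ exists and is unique, with $2H^{-1}(h)>h^r$ for $0<h<g_r$ and $2H^{-1}(h)<h^r$ for $g_r<h<1$. Moreover, $\psi(h)/h^r$ is nonincreasing. Thus
\begin{equation}\label{psider}
0<h\psi'(h)\le r\psi(h)\qquad(0<h\le1),
\end{equation}
where at $g_r$ either one-sided derivative may be used.

Let $H(\nu)=h>0$. Choose a nonincreasing function $p(s)$ which has law $\nu$ when $s$ is uniform in $[0,1]$. By \eqref{phimin},
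\[\varphi_r(\nu)\le\int_0^12rs^{r-1}p(s)\,ds.\]
Put $a(s)=\frac1s\int_0^sH(p(s'))\,ds'$ and $G(s)=s^r\psi(a(s))$. Then $a(s)\ge\max\{h,H(p(s))\}$, $G(0+)=0$ and $G(1)=\psi(h)$. The function $G$ is locally Lipschitz. Writing $a=a(s)$ and $p=p(s)$, we have almost everywhere
\[G'(s)-2rs^{r-1}p=s^{r-1}\big[r\psi(a)+(H(p)-a)\psi'(a)-2rp\big].\]
For fixed $a$, the bracket is a strictly concave function of $p\in[0,H^{-1}(a)]$. It is nonnegative at the left end by \eqref{psider}, and at the right end by the definition of $\psi$. Integration gives $\varphi_r(\nu)\le\psi(h)$.

If $h>g_r$, then $a>g_r$, so the bracket is positive at the right end unless $a=1$. Hence $\varphi_r(\nu)=h^r$ forces $p(s)\in\{0,1/2\}$ almost everywhere, that is, $\nu=\nu_h$. This proves $h_r\le g_r$. For $r=2$, the measures $\nu_h$ and $\delta_{H^{-1}(h)}$ attain the two terms of $\psi(h)$, which gives both equalities.
\end{proof}

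\subsection{Proof of Theorem \ref{main1}}

The formula for $\Phi_2$ is part of Lemma \ref{psi}.

\emph{Proof of the upper bound.} Take a compressed optimal family. By Lemma \ref{cells}(ii) and Lemma \ref{cont}, every cell satisfies $\varphi_r(\nu_{\cC})\le\Phi_r(\frac{\log m}n)+o(1)$. Now apply Lemma \ref{cells}(iii).

\emph{Proof of the lower bound.} Passing to a subsequence, we may assume that $(\log m)/n\to h$. There is nothing to prove if $h=0$. Fix $0<h''<h'<h$ and a maximizer $\nu$ for $\Phi_r(h'')$. Let $\mu$ be a product measure on $2^{[n]}$ whose marginals have empirical distribution tending to $\nu$, and put $\mathcal L_s=\{x:\mu(x)>s\}$. Then $\int_0^\infty|\mathcal L_s|\,ds=1$ and
\[\int_0^\infty2e(\mathcal L_s)\,ds\ge\sum_{|S|=r}\sum_x\min\{\mu(x),\mu(x\sd S)\}=\binom nr(\Phi_r(h'')+o(1)).\]
If $X$ has law $\mu$, then $-\log\mu(X)$ has mean $(h''+o(1))n$ and variance $O(n)$. So, with $s_0=2^{-h'n}$,
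\[\int_0^{s_0}|\mathcal L_s|\,ds=\mathbb E\min\{1,s_0/\mu(X)\}=o(1).\]
The values $s<s_0$ therefore contribute $o(n^r)$ to the integral of $2e(\mathcal L_s)$. Consequently some nonempty $\mathcal L_s$ with $s\ge s_0$ has average degree at least $\binom nr(\Phi_r(h'')-o(1))$. Its size is at most $1/s_0=o(m)$. Apply Lemma \ref{super} and let $h''\to h$. \qed

\section{Proof of Theorem \ref{main2}}

Let $\A$ be a compressed optimal family of size $m$, where $\binom nt\le m=2^{o(n)}$. We use the notation of Section 3.2. Below, $L\ge2^7$ is a constant, and we let first $n$ and then $L$ tend to infinity. Implied constants do not depend on $L$ unless we write $O_L$.

\medskip
{\bf Case I.} $r=2t$.

Let $e_L(\A)$ count the edges $\{x,y\}$ in $\A$ with $|x\setminus y|=|y\setminus x|=t$ and $x\sd y\subseteq(n/L,n]$. By Lemma \ref{weights}(iii), there are $o(m(kn)^t)$ edges of length less than $r$. By the same lemma, $O(m(kn)^tL^{-1/3})$ edges of length $r$ have a difference set that meets $[n/L]$.

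Any other edge not counted by $e_L$ arises from one end by deleting $a>t$ elements of $(n/L,n]$ and adding $2t-a$ elements. As $\tau(n/L)<9k$, there are $O(mk^{t+1}n^{t-1})$ such edges. Hence
\begin{equation}\label{even1}
e(\A)\le e_L(\A)+\big(O(L^{-1/3})+o(1)\big)m(kn)^t,
\end{equation}
and clearly
\begin{equation}\label{even2}
2e_L(\A)\le m\binom{\tau(n/L)}t\binom nt.
\end{equation}

Now suppose that $m$ is generic. One possibility is that $k$ is eventually constant, with $n^k=o(m)$ and $m=o(n^{k+1})$. Then \eqref{tail} gives $\tau(n/L)\le k$. The other is that $k\to\infty$. Then for each fixed $0<\eta<1$ and large $n$,
\[\binom{\lfloor n/L\rfloor}{\lceil(1+\eta)k\rceil}\ge\Big(\frac n{3Lk}\Big)^{(1+\eta)k}>(en/k)^{k+1},\]
so $\tau(n/L)\le(1+o(1))k$. In both cases \eqref{even1} and \eqref{even2} give the upper bound.

For the lower bound, take $j=k$ in the first case and $j=k-1$ in the second. The layer $\binom{[n]}j$ has size $o(m)$ and minimum degree at least $\binom jt\binom{n-j}t$. Lemma \ref{super} completes this case.

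\medskip
{\bf Case II.} $r=2t+1$.

Put $\Lambda_j=\log(m/\binom nj)$, $\Lambda=\Lambda_t$ and $\Gamma=\max_{t\le j\le k}\binom jt\Lambda_j$. We have
\begin{equation}\label{scale}
k=o(\Lambda),\qquad\Gamma=\Omega(k^t\Lambda).
\end{equation}
For $k=t$ this follows from $m/n^t\to\infty$. For $k>t$, take $j=\max\{t,\lfloor k/2\rfloor\}$. Then
\[\Lambda\ge\Lambda_j\ge(k-j)\log\frac{n-k}k=\Omega(k\log(n/k)),\]
while $\Lambda\le\log m=O(k\log(n/k))$. This proves \eqref{scale}. We may therefore ignore any $O(mk(kn)^t)$ edges.

\emph{Proof of the upper bound.} Since $(\beta/n)^{2/3}=\sqrt{k/n}$, Lemma \ref{weights}(iii) allows us to ignore the edges of length less than $r$, and those whose difference set has at least two elements in $[\beta]$.

For any other edge let $x$ be the larger end, so that $a=|y\setminus x|\le t$. If $x\setminus y$ avoids $[\beta]$, then for given $x$ and $a$ there are $O(k^{2t+1-a}n^a)$ choices of $y$. If it meets $[\beta]$ and $a<t$, there are $O(k^{2t-a}n^a\log m)$ choices. Both numbers are $O(k(kn)^t)$. So it remains to count the edges of the form
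\[y=\big(x\setminus(\{i\}\cup R)\big)\cup R',\]
where $i\in x\cap[\beta]$, and $R\subseteq x$ and $R'\subseteq[n]\setminus x$ are $t$-subsets of $(\beta,n]$. Put
\[b=\min(R\cup R'),\qquad T=L\Lambda(n/b)^{1/6},\qquad B=n/L^{12}.\]
Each of these edges is of at least one of the following three types.

(a) \emph{Edges with $b\le B$ and $i\le T$.} Charge such an edge to an end $z$ with $\omega_z(R\cup R')\ge1$. The edge is determined by $z$, $R\cup R'$ and $i$. By Lemma \ref{weights}(ii), the number with $b\in(b_0/2,b_0]$ is
\[O\big(mL\Lambda(n/b_0)^{1/6}(kn)^t(b_0/n)^{1/3}\big).\]
Summing over $b_0=B,B/2,B/4,\dots$ gives $O(m\Lambda(kn)^t/L)$.

(b) \emph{Edges with $i>T$.} There are $O(m(kn)^t)$ choices of $x,R,R'$. We claim that each leaves fewer than $\ell=\lceil2\Lambda/\log L\rceil$ choices of $i$. Otherwise $x$ has $\ell$ elements in $(T,\beta]$ and $t$ elements that are at least $b$. So $\A$ contains every union of an $\ell$-subset of $[T/2]$ and a $t$-subset of $(b/2,b]$, whence
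\[\binom{\lfloor T/2\rfloor}\ell=O(m/b^t)=O\big(2^\Lambda(n/b)^t\big).\]
But $6t\le\ell\le\Lambda/3$ for large $n$, so the left-hand side is at least $(T/\Lambda)^\ell\ge2^{2\Lambda}(n/b)^t$. This is impossible, because $\Lambda\to\infty$. Thus there are $O(m\Lambda(kn)^t/\log L)$ edges of this type.

(c) \emph{Edges with $b>B$.} For $z\subseteq(\beta,n]$, put $\A^z=\{w\subseteq[\beta]:w\cup z\in\A\}$ and $j(z)=|z\cap(B,n]|$. We consider only those $z$ with $\A^z\ne\emptyset$, so $j(z)<9k$. The family $\A^z$ is closed under taking subsets, so $\sum_{w\in\A^z}|w|$ counts its edges of length one. By Theorem \ref{Harper}, the number of edges of type (c) is at most
\[\binom nt\sum_z\binom{j(z)}t\sum_{w\in\A^z}|w|\le\frac12\binom nt\sum_z|\A^z|\binom{j(z)}t\log|\A^z|.\]
The union of a member of $\A^z$ and any $j(z)$-subset of $(\beta,B]$ belongs to $\A$. As $\beta=o(B)$, this gives $\log|\A^z|\le\Lambda_{j(z)}+O_L(k)$. Also $\Lambda_j<0$ for $k<j<9k$. So there are at most $\frac m2\binom nt(\Gamma+O_L(k^{t+1}))$ edges of this type.

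Adding the three counts and using \eqref{scale}, we obtain the upper bound.

\emph{Proof of the lower bound.} Let $j$ attain $\Gamma$. Then $\Lambda_j\to\infty$ by \eqref{scale}. Put $a=\lfloor\Lambda_j-\sqrt{\Lambda_j}\rfloor=o(n)$. The family $\{x:|x\cap(a,n]|=j\}$ has size $o(m)$ and minimum degree at least
\[a\binom jt\binom{n-a-j}t=(1+o(1))\Gamma\binom nt.\]
Lemma \ref{super} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{square}]
For generic $m$ we may assume that $(\log m)/n\to h$. If $h>0$, then $k/n\to H^{-1}(h)$, and Theorem \ref{main1} applies. If $h=0$, then $(\log m)^2=o(kn)$ by \eqref{msize}, and Theorem \ref{main2} applies.

Now let $m=\Theta(n^j)$. Then $k\le j$, and $\tau(n/L)\le j$ by \eqref{tail}. Sort the members of a compressed optimal $\A$ by their size and their trace on $[n/L]$. Each edge counted by $e_L(\A)$ lies inside one class. Replacing the common trace of a class by a suitable subset of $[n/L]$ gives an isometric copy of the class in $\binom{[n]}{j+1}$. By Lemma \ref{super} for this layer, $e_L(\A)\le M_{j+1}(n,m)$. So \eqref{even1} yields
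\[M_{j+1}(n,m)\le D(m,n,2)\le M_{j+1}(n,m)+o(mn).\]
Finally, $D(m,n,2)\ge\lfloor m/n\rfloor\binom n2=\Omega(mn)$ by Lemma \ref{super}.
\end{proof}

\section{Proofs of Theorems \ref{main3} and \ref{main4}}

We prove Theorem \ref{main3} by removing the last coordinate. The first lemma handles small codimension.

\begin{lemma}\label{top}
There are $c>0$ and $n_1$, depending only on $r$, such that for $n\ge n_1$ every nonempty $\A\subseteq2^{[n]}$ satisfies
\[2e(\A)\le|\A|\,v\big(\max\{\log|\A|,(1-c)n\}\big).\]
\end{lemma}
\begin{proof}
Let $\kappa$ be as in Theorem \ref{Tal}. Fix $n_1\ge\max\{4r,(96r/\kappa)^2\}$. Since $Q_{n_1}^r$ is connected, each of its proper induced subgraphs has average degree less than $v(n_1)$. So we can choose $0<c\le\min\{1/(24r),(\kappa/(96r))^2\}$ such that the statement holds for $n=n_1$. We use induction on $n$.

Let $n>n_1$. We may assume that $\A$ is compressed and that $m=|\A|<2^n$. If $\A_1=\emptyset$, the induction hypothesis applies directly. Otherwise put
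\[p=|\A_1|/m\le1/2,\qquad q=1-p,\qquad\eta=q-p.\]
Let $z=\max\{\log m,(1-c)n\}$, $j=n-z$ and $a=z/n$. Note that $0<j\le cn$.

We first show that
\begin{equation}\label{gap}
\eta\ge12rj/n.
\end{equation}
This is clear if $p\le1/4$, so let $p>1/4$. The density of $\A_1$ in $2^{[n-1]}$ is at most $2^{-j}$. Apply Theorem \ref{Tal} to the complement of $\A_1$. Only members of $\A_0\setminus\A_1$ contribute to the sum, and each contributes at most $\sqrt n$. Hence
\[\frac\eta p\ge\kappa(1-2^{-j})\sqrt{\frac{\max\{j,1\}}n}.\]
Since $1-2^{-j}\ge\frac12\min\{j,1\}$, we get
\[\eta\ge\frac\kappa8\cdot\frac jn\min\{\sqrt n,\sqrt{n/j}\},\]
and \eqref{gap} follows from the choice of $n_1$ and $c$.

We have $(1-c)(n-1)\le z-a$, $a\le1$ and $\log(1/q)\le1\le\log(1/p)$. So by induction the average degrees of $\A_0$ and $\A_1$ are at most $v(z-a\log(1/q))$ and $v(z-a)$, respectively. By convexity, $v(z-s)\le v(z)-su(z)$ for $0\le s\le1$. Now \eqref{split} gives
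\begin{equation}\label{step}
\frac{2e(\A)}m\le v(z)-p\Big[a\,u(z)\Big(1+\frac qp\log\frac1q\Big)-2u(n)\Big].
\end{equation}
The function
\[\frac qp\log\frac1q=(\log e)\Big(1-\sum_{s\ge1}\frac{p^s}{s(s+1)}\Big)\]
is concave in $p$, exceeds $1.4$ at $p=0$, and equals $1$ at $p=1/2$. So it is at least $1+0.4\eta$. Also $u(z)\ge u(n)-ju'(n)$ and $u'(n)\le2(r-1)u(n)/n$. Hence, by \eqref{gap},
\[a\,u(z)\ge(1-2rj/n)u(n)\ge(1-\eta/6)u(n).\]
As $(1-\eta/6)(2+0.4\eta)\ge2$ for $0\le\eta\le1$, the bracket in \eqref{step} is nonnegative.
\end{proof}

The second lemma shows that a nearly optimal family hardly uses its last coordinate.

\begin{lemma}\label{stable}
Let $n\to\infty$, and let $\A\subseteq2^{[n]}$ be compressed of size $m$, where $(\log m)/n\to h$ and $h_r<h<1$. If $2e(\A)\ge(h^r-o(1))m\binom nr$, then $|\A_1|=o(m)$.
\end{lemma}
\begin{proof}
Every cell in Lemma \ref{cells} has $\varphi_r(\nu_{\cC})\le h^r+o(1)$. By part (iii) of that lemma, all but $o(m)$ members lie in cells with $\varphi_r(\nu_{\cC})=h^r+o(1)$. Since $\nu_h$ is the unique maximizer, compactness shows that $\nu_{\cC}\to\nu_h$ weakly, uniformly over these cells.

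Let $x$ lie in such a cell. Apart from $o(K)$ exceptions, each $\rho_j(x)$ is within $o(1)$ of $0$, $1/2$ or $1$. Call the corresponding blocks \emph{empty}, \emph{half-full} and \emph{full}. There are $(h+o(1))K$ half-full blocks, so $x$ attains the bound of Lemma \ref{entropy} up to $o(1)$.

Deleting half of the elements of $x$ from each full block gives a member of $\A$, and raises $\sum_jH(\rho_j)$ by $1-o(1)$ per block. By Lemma \ref{entropy}, only $o(K)$ blocks are full. So $(1-h+o(1))K$ blocks are empty.

Let $J$ be the union of the last $\lfloor(1-h)K/3\rfloor$ blocks. Match the half-full blocks in $J$ with distinct empty blocks preceding $J$. In each pair, move half of the elements of $x$ from the later block to the earlier one. The result belongs to $\A$, and $\sum_jH(\rho_j)$ rises by $2H(1/4)-1-o(1)>1/2$ per pair. So only $o(K)$ blocks in $J$ are half-full, and $|x\cap J|=o(n)$.

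By averaging, some $i\in J$ lies in $o(m)$ members of $\A$. Since $\A$ is compressed, $n$ lies in no more members than $i$ does.
\end{proof}

{\bf Proof of Theorem \ref{main3}.}
Choose a nondecreasing, continuously differentiable function $\gamma$ on $\mathbb R$ such that
\[\gamma(h)\ge\max\{h,h_r+\varepsilon/2\}\ \text{ for all }h,\qquad\gamma(h)=h\ \text{ for }h\ge h_r+\varepsilon.\]
Put $F_N(d)=v(N\gamma(d/N))$, which is nondecreasing in $d$ when $N$ is large. It suffices to prove that, for large $N$, every nonempty $\A\subseteq2^{[N]}$ satisfies
\begin{equation}\label{barrier}
2e(\A)\le|\A|\,F_N(\log|\A|).
\end{equation}

Suppose that this fails for infinitely many $N$. For each of them, take the least $n\le N$ such that some $\A\subseteq2^{[n]}$ violates \eqref{barrier}. By Lemma \ref{compress} we may take $\A$ compressed. Put $d=\log|\A|$ and $p=|\A_1|/|\A|$. By the minimality of $n$, we have $p>0$, and both $\A_0$ and $\A_1$ satisfy \eqref{barrier}. Thus \eqref{split} gives
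\[F_N(d)<(1-p)F_N(d)+pF_N(d+\log p)+2pu(n),\]
that is,
\begin{equation}\label{loss}
F_N(d)-F_N(d+\log p)<2u(n).
\end{equation}

Pass to a subsequence on which $d/N\to h$ and $d/n\to\theta\ge h$. Theorem \ref{main1} in dimension $N$ and Lemma \ref{cont} give
\[\gamma(h)^r\le\Phi_r(h)\le\max\{h,h_r\}^r.\]
Hence $\gamma(h)=h>h_r$, and in particular $d,n\to\infty$. The function $\gamma(s)-s$ has a minimum at $h$, so $\gamma'(h)=1$.

Since $2e(\A)>|\A|v(d)$, Lemma \ref{top} shows that $\theta\le1-c$. Lemma \ref{stable}, applied in dimension $n$, now gives $p\to0$. For every fixed $s>0$, the mean value theorem therefore yields
\[F_N(d)-F_N(d+\log p)\ge F_N(d)-F_N(d-s)=(s\theta^{r-1}+o(1))u(n).\]
This contradicts \eqref{loss} when $s>2\theta^{1-r}$. \qed

\medskip
{\bf Proof of Theorem \ref{main4}.}
If $k\le t$, then $\B_k$ is a clique, so let $k>t$. Put $m=|\B_k|$. We first note that
\begin{equation}\label{mindeg}
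\text{every $x\in\B_k$ has at least }(1-o(1))\binom kt\binom nt\text{ neighbours in $\B_k$.}
\end{equation}
If $|x|=k$, delete $t$ elements and add $t$. If $|x|=k-1$, delete $t$ or $t-1$ elements and add $t$. If $|x|\le k-2$, delete $\min\{|x|,t-1\}$ elements and add $t+1$.

Let $\A$ be a compressed optimal family of size $m$, and let $\alpha$ be its density in $\binom{[n]}k$. By \eqref{tail}, $\tau(n/L)\le k$. Sort the members of $\A$ by their size and their trace on $[n/L]$, and delete the common trace from each class. Every class becomes a subfamily $\F\subseteq\A\cap\binom{[n]}j$ with $j\le k$. The number of ordered pairs at distance $2t$ in $\F$ is at most
\[|\F|\binom nt\left(\binom{k-1}t+\alpha\binom{k-1}{t-1}+o(1)\right).\]
This is trivial for $j<k$. For $j=k$ it follows from Theorem \ref{Bey} with $\ell=k-t$, since $|\F|\le\alpha\binom nk$. Summing over the classes bounds $2e_L(\A)$. As $e(\A)\ge e(\B_k)$, a comparison of \eqref{even1} with \eqref{mindeg} gives $\alpha\to1$.

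Put $\mathcal X=\A\setminus\B_k$ and $\mathcal Y=\B_k\setminus\A$. They have the same size $s$, and $s=o(n^k)$. We have
\[2D(s,n,r)\le s\binom nt\left(\binom{k-1}t+o(1)\right).\]
This is trivial for $s\le\binom nt$. Otherwise it follows from \eqref{even1} and \eqref{even2}, because a compressed family of size $s$ has $\tau(n/L)\le k-1$.

If $x\notin\B_k$ is adjacent to $y\in\B_k$, then $|x|\le k+r$ and $|y\setminus x|\le t-1$. So there are $O_k(sn^{t-1})$ edges between $\mathcal X$ and $\B_k$. By \eqref{mindeg},
\begin{align*}
e(\A)-e(\B_k)&\le e(\mathcal X)+e(\mathcal Y)+O_k(sn^{t-1})-(1-o(1))s\binom kt\binom nt\\
&\le-s\binom nt\left(\binom{k-1}{t-1}-o(1)\right).
\end{align*}
Since $\A$ is optimal, $s=0$ for large $n$. \qed

\section{Concluding remarks}

We have solved Problem \ref{prob} asymptotically for every fixed $r$ outside the polynomial windows, and exactly for large subcubes and, when $r$ is even, for balls of fixed radius. We have not found $D(m,n,r)$ exactly for all $m$.

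Two asymptotic questions remain for $r\ge3$. The first concerns the windows that are not covered, namely $m=\Theta(n^t)$ for odd $r$, and $m=\Theta(n^j)$ with $j\ge t$ for even $r$. The latter are closely related to the problem on $t$-disjoint pairs of Das, Gan and Sudakov \cite{DGS}. The second is to evaluate $\Phi_r$ and $h_r$ in closed form.

For $r=2$, Theorems \ref{main1} and \ref{main4} suggest the following counterpart of Theorem \ref{main3}.

\begin{con}
Let $r=2$ and $\varepsilon>0$. If $n$ is large and $|\B_k|\le2^{(h_2-\varepsilon)n}$, then $D(|\B_k|,n,2)=e(\B_k)$.
\end{con}

\end{document}
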